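# Sharp convergence rates for non-iterative sequential schemes in poro-elasto-plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-iterative sequential schemes call a flow solver and a mechanics solver once per time step. They save the most work when the mechanics is inelastic, but the available error estimates require an elastic skeleton and a smooth solution. We analyze the explicit fixed-stress split for Biot's model with a plastic or viscoplastic skeleton and a possibly nonlinear flow law, both given by nonsmooth convex potentials. With no regularity assumption on the solution, and no restriction on the time step $\tau$, the permeability or the coupling strength, we prove that the error is $O(\tau^{4/5})$. An example shows that the exponent $4/5$ is sharp, although the monolithic backward Euler method has order one for the same data. First order holds if the time derivative of the solution has bounded variation. We also prove that feeding part of the accumulated mass defect back into the flow equation restores first order without this assumption and without any additional solve. The estimates extend to inf-sup stable and stabilized P1-P1 finite elements.

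## 1. Introduction

Injecting fluid into the subsurface, or withdrawing it, deforms the rock, and the deformation is often permanent. Reservoir compaction and land subsidence are familiar examples. In such applications, Biot's theory [5] has to be combined with an inelastic law for the skeleton [9, 23].

We consider the quasi-static, small-strain model
$$-\operatorname{div}(\sigma-\alpha pI)=f,\tag{1.1}$$
$$\mathbb A\,\partial_t\Sigma+\partial\varphi(\Sigma)\ni(\varepsilon(\partial_tu),0),\tag{1.2}$$
$$\tfrac1\beta\,\partial_tp+\alpha\operatorname{div}\partial_tu+\partial\psi(p)\ni g,\tag{1.3}$$
on $\Omega\times(0,T]$, where $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain. Here $u$ is the displacement, $\varepsilon(u)$ the strain, $p$ the pressure, $\alpha>0$ the Biot coefficient and $1/\beta\ge0$ the storage coefficient. The generalized stress $\Sigma=(\sigma,\chi)$ consists of the effective stress and the hardening forces, if any, and takes values in a finite-dimensional space $\mathbb S$. The compliance is $\mathbb A=\operatorname{diag}(\mathbb C^{-1},\mathbb H^{-1})$, where $\mathbb C$ is the elasticity tensor with Lamé parameters $\lambda,\mu$, and $\mathbb H$ is symmetric positive definite.

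The potentials $\varphi:\mathbb S\to[0,\infty]$ and $\psi:L^2(\Omega)\to(-\infty,\infty]$ are proper, convex and lower semicontinuous. Linear poroelasticity corresponds to $\varphi=0$ and $\psi(p)=\frac12\int_\Omega K\nabla p\cdot\nabla p$. In plasticity, $\varphi$ is the indicator function of the elastic domain. Other choices of $\psi$ describe Forchheimer flow, power-law fluids and seepage faces.

Such systems are advanced in time in three ways. Monolithic methods solve for all unknowns at once. For the backward Euler method, the theory of convex gradient flows gives a first-order bound in terms of the data alone [18, 21, 22]. This is essential in plasticity, where solutions are not smooth in time.

Iterative coupling methods alternate between the two subproblems until convergence. The standard one is the fixed-stress split. Its stability was studied by Kim, Tchelepi and Juanes [11], including an energy argument for elastoplasticity. Convergence of the iteration is known in the linear case [15], and has been studied for plasticity [8], viscoelastic and nonlinear elastic laws [6], and frictional contact [17].

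Non-iterative methods solve each subproblem once per step. They have been analyzed under weak coupling conditions in [2, 4], and with a nonlinear permeability in [3]. Schemes for the total pressure formulation are treated in [14, 25]. The work closest to ours is that of Hu, Gaspar and Rodrigo [10], who proved first-order convergence of the explicit fixed-stress split for the linear model when the solution has two square-integrable time derivatives. All these results concern an elastic skeleton. We know of no error estimate for the explicit fixed-stress split with a plastic one.

In this work we determine its convergence rate for (1.1)–(1.3), under the structural hypotheses (H1)–(H3) of Section 2. Suppose that the initial state is compatible and that the source and the load rate have bounded variation. We prove the following.

- The error is $O(\tau^{4/5})$. It is $O(\tau)$ if the time derivative of the solution has bounded variation.
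- For some fixed hardening material and load, no exponent larger than $4/5$ is valid.
- A corrected scheme, which stores one more pressure vector, always has error $O(\tau)$.

Both schemes also converge for incompatible initial states and merely integrable data.

The linear proof does not carry over. The splitting terms are controlled by testing the error equation with $e^n+M(e^n-e^{n-1})$ for large $M$, whereas monotonicity gives a sign only for the test function $e^n$. Multipliers of this type are classical [16, 24], but they do not preserve positivity for the difference of two solutions [12]. Our main tool, Lemma 2.3, shows that positivity is recovered when the numerical solution is compared with all time translates of the reference solution at once. This is in the spirit of the doubling of variables for conservation laws [13]. The correction is related to the feedback of balance errors in reservoir simulation [1], and to the slowly decaying memory used in [20] to stabilize implicit-explicit methods.

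Section 2 introduces the schemes and proves the error estimates in time. Section 3 treats finite element discretizations. Section 4 contains the example showing sharpness, and Section 5 the conclusions.

## 2. Time Discretization

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, and set $\|S\|_{\mathbb A}^2=(\mathbb AS,S)$ and $\|v\|_A^2=(\mathbb C\varepsilon(v),\varepsilon(v))$. Let $\mathbf V\subset H^1(\Omega)^d$ be a closed space of displacements on which Korn's inequality holds. Let $P=L^2(\Omega)$ and $c(p,q)=\beta^{-1}(p,q)$. The whole section remains valid if $P$ is a closed subspace of $L^2(\Omega)$ and $c$ is any bounded, symmetric, positive semidefinite form on it.

A direction $Z\in\mathbb S$ is called *neutral* if $\varphi(\Sigma+sZ)=\varphi(\Sigma)$ for all $\Sigma\in\mathbb S$ and $s\in\mathbb R$.

**(H1)** There is a neutral direction $J=(\alpha I,\chi_*)$, and the stabilization parameter satisfies
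$$L\ \ge\ \mathbb AJ\cdot J=\frac{\alpha^2}{\lambda+2\mu/d}+\mathbb H^{-1}\chi_*\cdot\chi_*.$$

This hypothesis covers the following materials.

- Elasticity and every pressure-insensitive law (von Mises, Tresca, Norton creep), with or without hardening. Here $\chi_*=0$, and the condition on $L$ is that of [10].
- Every convex law with linear kinematic hardening, $\varphi(\Sigma)=\varphi_0(\chi-\sigma)$. Here $\chi_*=\alpha I$.
- The Drucker–Prager law with linear isotropic hardening, $|\operatorname{dev}\sigma|+a\operatorname{tr}\sigma\le\sigma_y+\chi$. Here $\chi_*=ad\alpha$.

**(H2)** There is $\Sigma_f=(\sigma_f,\chi_f)\in W^{1,1}(0,T;L^2(\Omega;\mathbb S))$ such that the work of the loads on $v\in\mathbf V$ is $(\sigma_f(t),\varepsilon(v))$, and $\Sigma_f(t)-\Sigma_f(0)$ takes neutral values. Moreover, $g\in L^1(0,T;L^2(\Omega))$.

In elasticity, and with kinematic hardening (take $\chi_f=\sigma_f$), this allows all loads in $W^{1,1}(0,T;\mathbf V')$. For every law it allows constant loads, such as weight and overburden.

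Let $\mathbf s$ denote the stress component of $S$. We define the space of self-equilibrated states and its energy inner product by
$$X=\{(S,q)\in L^2(\Omega;\mathbb S)\times P:\ (\mathbf s-\alpha qI,\varepsilon(v))=0\ \ \forall v\in\mathbf V\},$$
$$\langle(S,q),(S',q')\rangle=(\mathbb AS,S')+c(q,q'),\qquad|x|^2=\langle x,x\rangle.$$

**(H3)** There is $\kappa\ge1$ such that $L\|q\|^2\le\kappa|(S,q)|^2$ for all $(S,q)\in X$.

Then $X$ is a Hilbert space. To interpret (H3), write $L=\omega\alpha^2/(\lambda+2\mu/d)$ and let $\eta\ge0$ satisfy
$$\sup_{v\in\mathbf V}\frac{(\operatorname{div}v,q)}{\|v\|_A}\ge\frac{\eta\|q\|}{\sqrt{\lambda+2\mu/d}}\qquad\forall q\in P.\tag{2.1}$$
On $X$ we have $\alpha(q,\operatorname{div}v)\le\|S\|_{\mathbb A}\|v\|_A$, so (H3) holds whenever $\kappa^{-1}\le\eta^2/\omega+1/(\beta L)$. Thus either an inf-sup condition or a positive storage coefficient suffices. The former holds if tractions are prescribed on an open part of the boundary.

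Set $x=(\Sigma-\Sigma_f,p)$ and
$$\Phi(S,q)=\int_\Omega\varphi(S+\Sigma_f(0))+\psi(q),\qquad\langle F,(S,q)\rangle=(g,q)-(\mathbb A\partial_t\Sigma_f,S).$$
When we test (1.2)–(1.3) with $(S,q)\in X$ and add, the displacement cancels. This gives the stress formulation, which we take as the definition of a solution:
$$\partial_tx+\partial\Phi(x)\ni F\quad\text{in }X,\qquad x(0)=x_0=(\Sigma_0-\Sigma_f(0),p_0)\in\overline{\operatorname{dom}\Phi}.\tag{2.2}$$

We call $(x_0,F)$ a *regular pair of size $\mathcal V$* if $|F(0)-w^0|+\operatorname{Var}F\le\mathcal V$ for some $w^0\in\partial\Phi(x_0)$. Here $\operatorname{Var}$ is the total variation on $[0,T]$. We use the following facts from [7, Chs. II–III]. Problem (2.2) has a unique weak solution, and two solutions satisfy
$$\max_t|x(t)-\hat x(t)|\le|x_0-\hat x_0|+\|F-\hat F\|_{L^1(0,T;X)}.\tag{2.3}$$
Regular pairs are dense for the distance on the right. For them, $x$ is Lipschitz and satisfies (2.2) almost everywhere.

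We call the physical data *regular* if there are square-integrable $\xi_0\in\partial\varphi(\Sigma_0)$ and $\zeta_0\in\partial\psi(p_0)$ such that
$$\mathcal V:=\|\mathbb A^{-1}\xi_0\|_{\mathbb A}+\|\partial_t\Sigma_f(0)\|_{\mathbb A}+\operatorname{Var}_{\mathbb A}\partial_t\Sigma_f+\sqrt{\kappa/L}\,\big(\|g(0)-\zeta_0\|+\operatorname{Var}g\big)<\infty.$$
By (H3), $(x_0,F)$ is then a regular pair of size $\mathcal V$.

### 2.1. Numerical Scheme

Let $\tau=T/N$, $t_n=n\tau$ and $\delta z^n=z^n-z^{n-1}$. We denote by $g^n$ and $F^n$ the averages over $(t_{n-1},t_n)$, and put $\vartheta^n=\mathbb AJ\cdot\Sigma^n$. The algorithm depends on a parameter $\nu\in\{0,1/(16\kappa)\}$.

> **Algorithm 1.** Explicit fixed-stress split ($\nu=0$) and its corrected version ($\nu=1/(16\kappa)$).
>
> Set $\Sigma^n=\Sigma_0$, $p^n=p_0$ and $r^n=0$ for $n\le0$. For $n=1,\dots,N$:
>
> **Step 1:** Find $p^n\in P$ and $\zeta^n\in\partial\psi(p^n)$ such that, for all $q\in P$,
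> $$c(\delta p^n,q)+L(\delta p^n,q)+\tau(\zeta^n,q)=(L\delta p^{n-1}-\delta\vartheta^{n-1}+\nu r^{n-1}+\tau g^n,q).$$
> **Step 2:** Find the field $\Sigma^n$ minimizing $\frac12\|\Sigma-\Sigma^{n-1}\|_{\mathbb A}^2+\tau\int_\Omega\varphi(\Sigma)$ subject to
> $$(\sigma-\alpha p^nI-\sigma_f(t_n),\varepsilon(v))=0\qquad\forall v\in\mathbf V.$$
> **Step 3:** Set $r^n=(1-\nu)r^{n-1}+\delta^2(Lp^n-\vartheta^n)$.

Step 2 is the usual return-mapping step. Its Lagrange multiplier, which always exists in elasticity and with kinematic hardening, is the displacement increment:
$$\mathbb A\delta\Sigma^n+\tau\partial\varphi(\Sigma^n)\ni(\varepsilon(\delta u^n),0).$$
Subgradients of $\varphi$ are orthogonal to $J$, so $\delta\vartheta^n=\alpha\operatorname{div}\delta u^n$. For $\nu=0$ and the linear model, Algorithm 1 is therefore the scheme of [10], with averaged sources and without a monolithic first step.

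Steps 1 and 3 together give
$$c(\delta p^n,q)+(\delta\vartheta^n+\delta r^n+\tau\zeta^n,q)=\tau(g^n,q).\tag{2.4}$$
Hence $r^n$ is the accumulated defect in the mass balance.

### 2.2. Convergence Analysis

Throughout, $C$ denotes an absolute constant. Sequences are indexed by $\mathbb Z$, and are called *causal* if they vanish for all sufficiently negative indices. For causal $z$, let
$$(\mathcal Hz)^n=z^n-\nu\sum_{i\ge1}(1-\nu)^{i-1}z^{n-i},\qquad\text{so that}\qquad(\mathcal Hz)^n=(1-\nu)(\mathcal Hz)^{n-1}+\delta z^n.$$
The operator $\mathcal H$ has norm at most $2$ on $\ell^1$, $\ell^2$ and $\ell^\infty$. If $\nu>0$, then also $\|\mathcal Hz\|_{\ell^2}\le\nu^{-1}\|\delta z\|_{\ell^2}$. We define $R:X\to X$ and the difference operator $\mathcal D$ by
$$\langle R(S,q),(S',q')\rangle=(Lq-\mathbb AJ\cdot S,q'),\qquad\mathcal Dx=\delta x+R\mathcal H\delta^2x.$$
Finally, let $\Sigma_f^n=\Sigma_f(\max\{t_n,0\})$ and $x^n=(\Sigma^n-\Sigma_f^n,p^n)$.

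**Lemma 2.1.** *Algorithm 1 is well defined, and*
$$\mathcal Dx^n+\tau\partial\Phi(x^n)\ni\tau F^n+\mathsf d_f^n\quad(1\le n\le N),\qquad\|\mathsf d_f\|_{\ell^1}\le2\sqrt\kappa\sum_{n=1}^N\|\delta^2\Sigma_f^n\|_{\mathbb A}.\tag{2.5}$$
*Moreover, for every causal $z$ and every $m$,*
$$\|R\|\le2\kappa,\qquad\sum_{n\le m}\langle z^n+R\delta z^n,z^n\rangle\ge\frac12\sum_{n\le m}|z^n|^2+\frac1{2\kappa}|Rz^m|^2.\tag{2.6}$$

*Proof.* Steps 1 and 2 are strongly convex minimization problems. Step 2 has an admissible field of finite energy, namely $S+\Sigma_f^n+(p^n-q)J$ for any $(S,q)\in\operatorname{dom}\Phi$.

For any $(S,q)\in X$, the field $\Sigma^n+S-qJ$ is admissible in Step 2. Optimality and (H1) give
$$(\mathbb A\delta\Sigma^n,S)-(\delta\vartheta^n,q)+\tau\int_\Omega\big(\varphi(\Sigma^n+S)-\varphi(\Sigma^n)\big)\ge0.$$
Adding (2.4), and using (H2) and $(\zeta^n,q)\le\psi(p^n+q)-\psi(p^n)$, we get
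$$\langle\delta x^n-\tau F^n,(S,q)\rangle+(\delta r^n,q)+\tau\Phi(x^n+(S,q))-\tau\Phi(x^n)\ge0.$$
Since $\delta r=\mathcal H\delta^2(Lp-\vartheta)$, this is the inclusion in (2.5), with $\langle\mathsf d_f^n,(S,q)\rangle=(\mathbb AJ\cdot(\mathcal H\delta^2\Sigma_f)^n,q)$ for $1\le n\le N$. The bound on $\mathsf d_f$ follows from $\|\mathbb AJ\cdot S\|\le\sqrt L\|S\|_{\mathbb A}$ and (H3).

Now write $z^n=(S^n,q^n)$ and $\varrho^n=Lq^n-\mathbb AJ\cdot S^n$. By (H3),
$$|Rz^n|\le\sqrt{\kappa/L}\,\|\varrho^n\|\le\sqrt\kappa(\sqrt\kappa+1)|z^n|\le2\kappa|z^n|.$$
Furthermore,
$$L\langle R\delta z^n,z^n\rangle=(\delta\varrho^n,\varrho^n+\mathbb AJ\cdot S^n)\ge\tfrac12\|\varrho^n\|^2-\tfrac12\|\varrho^{n-1}\|^2-\tfrac12\|\mathbb AJ\cdot S^n\|^2.$$
Since $\|\mathbb AJ\cdot S^n\|^2\le L|z^n|^2$, summation gives (2.6). ∎

For regular data, (2.5) gives $\|\mathsf d_f\|_{\ell^1}\le2\sqrt\kappa\,\tau\mathcal V$. In general $\|\mathsf d_f\|_{\ell^1}\to0$ as $\tau\to0$, by continuity of translations in $L^1$.

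The next three lemmas hold in any Hilbert space, for any proper convex $\Phi$ and any $R$ satisfying (2.6). In them, $M\ge36\kappa$ is a free parameter.

**Lemma 2.2.** *If $e$ is causal and $\mathcal S=\sum_{n\le m}|\delta e^n|^2$, then*
$$\sum_{n\le m}\langle\mathcal De^n,e^n+M\delta e^n\rangle\ge\frac14|e^m|^2+\frac M8\mathcal S.$$

*Proof.* Let $z=\delta e$ and $b=R\mathcal Hz$. Then
$$\mathcal De^n=z^n+\delta b^n=z^n+R\delta z^n-\nu b^{n-1},\qquad\sum_{n\le m}|b^n|^2\le16\kappa^2\mathcal S.$$
By (2.6) and $4\kappa\nu\le1/4$,
$$\sum_{n\le m}\langle\mathcal De^n,z^n\rangle\ge\frac14\mathcal S+\frac1{2\kappa}|Rz^m|^2.$$
Summation by parts gives
$$\sum_{n\le m}\langle\mathcal De^n,e^n\rangle\ge\frac12|e^m|^2+\langle b^m,e^m\rangle-\sum_{n\le m}\langle b^{n-1},z^n\rangle\ge\frac14|e^m|^2-|b^m|^2-4\kappa\mathcal S.$$
The Cauchy–Schwarz inequality in the definition of $\mathcal H$ gives $|b^m-Rz^m|\le2\kappa\sqrt{\nu\mathcal S}$. Hence $|b^m|^2\le2|Rz^m|^2+\kappa\mathcal S/2$. The claim follows because $M/4-9\kappa/2\ge M/8$ and $M/(2\kappa)\ge2$. ∎

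A *comparison sequence* is a sequence $(y^n,w^n)$ with $w^n\in\partial\Phi(y^n)$ that is constant for $n\le0$ and for $n\ge N$. We average over its translates with the weights
$$\pi_j=\frac1{2M+1}\Big(\frac M{M+1}\Big)^{|j|},\qquad\sum_{j\in\mathbb Z}\pi_j=1,\qquad\sum_{j\in\mathbb Z}j^2\pi_j=2M(M+1).$$

**Lemma 2.3.** *Let $(y,w)$ be a comparison sequence. Let $v^n\in\partial\Phi(x^n)$ for $n\le m$, with $(x^n,v^n)=(y^0,w^0)$ for $n\le0$. Then $e_j^n=x^n-y^{n-j}$ satisfies*
$$\sum_{j\in\mathbb Z}\pi_j\sum_{n\le m}\langle v^n-w^{n-j},e_j^n+M\delta e_j^n\rangle\ge0.$$

*Proof.* By convexity, the numbers
$$A_j^n=\Phi(y^{n-j})-\Phi(x^n)+\langle v^n,e_j^n\rangle,\qquad B_j^n=\Phi(x^n)-\Phi(y^{n-j})-\langle w^{n-j},e_j^n\rangle$$
are nonnegative. Their sum is $\langle v^n-w^{n-j},e_j^n\rangle$. With $i=n-j$, we also have
$$\begin{aligned}A_{j+1}^n+B_{j-1}^{n-1}-\langle v^n-w^i,e_j^{n-1}\rangle={}&\big[\Phi(x^{n-1})-\Phi(x^n)+\langle v^n,\delta x^n\rangle\big]\\&+\big[\Phi(y^{i-1})-\Phi(y^i)+\langle w^i,\delta y^i\rangle\big]\ge0.\end{aligned}$$
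Let $A_j=\sum_{n\le m}A_j^n$ and $B_j=\sum_{n\le m}B_j^n$. The terms vanish for $n\le\min\{0,j\}$ and take finitely many values, so $A_j$ and $B_j$ grow at most linearly in $|j|$. Since $e_j^n+M\delta e_j^n=(M+1)e_j^n-Me_j^{n-1}$, the sum in the statement is at least
$$\begin{aligned}&\sum_j\pi_j\big[(M+1)(A_j+B_j)-M(A_{j+1}+B_{j-1})\big]\\&\qquad=\sum_j\big[(M+1)\pi_j-M\pi_{j-1}\big]A_j+\sum_j\big[(M+1)\pi_j-M\pi_{j+1}\big]B_j.\end{aligned}$$
All coefficients on the right are nonnegative. ∎

Defects will be measured in the translation-invariant norm
$$[\mathsf d]_M=\sqrt M\|\mathsf d\|_{\ell^2}+\inf_{\mathsf d=a+\delta b}\big(\|a\|_{\ell^1}+\|b\|_{\ell^\infty}+M^{-1/2}\|b\|_{\ell^2}\big)\le2\sqrt M\|\mathsf d\|_{\ell^1}.$$
For $e$ and $\mathcal S$ as in Lemma 2.2, summation by parts shows that
$$\sum_{n\le m}\langle\mathsf d^n,e^n+M\delta e^n\rangle\le[\mathsf d]_M\Big(\max_{n\le m}|e^n|+\sqrt{M\mathcal S}\Big).\tag{2.7}$$

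**Lemma 2.4.** *Let $x^n=x^0$ for $n\le0$, and let*
$$\mathcal Dx^n+\tau v^n=\tau G^n+\mathsf d_x^n,\qquad v^n\in\partial\Phi(x^n),\qquad1\le n\le N.$$
*Let $(y,w)$ be a comparison sequence. For $n\notin\{1,\dots,N\}$ set $G^n=w^n$ and $\mathsf d_x^n=0$, and let $\mathsf d_y=\mathcal Dy+\tau w-\tau G$. Then $\max_{n\le N}|x^n-y^n|\le C\Theta$, where*
$$\Theta=\sqrt M\big(\kappa|x^0-y^0|+\|\mathsf d_x\|_{\ell^1}\big)+M\tau\|\delta G\|_{\ell^1}+M\|\delta y\|_{\ell^\infty}+[\mathsf d_y]_M.$$

*Proof.* Redefine $(x^n,v^n)=(y^0,w^0)$ for $n\le0$. This changes $\delta x$ only at $n=1$, and so changes $\mathsf d_x$ by at most $(1+8\kappa)|x^0-y^0|$ in $\ell^1$. For all $j\in\mathbb Z$ and $n\le N$ we now have
$$\mathcal De_j^n+\tau(v^n-w^{n-j})=\tau(G^n-G^{n-j})+\mathsf d_x^n-\mathsf d_y^{n-j}=:\mathsf d_j^n.\tag{2.8}$$
The sequence $G^n-G^{n-j}$ is bounded by $|j|\,\|\delta G\|_{\ell^1}$ in $\ell^1$ and by $\|\delta G\|_{\ell^1}$ in $\ell^\infty$, hence by $\sqrt{|j|}\,\|\delta G\|_{\ell^1}$ in $\ell^2$. With $k_j=1+|j|/M$, it follows that
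$$[\mathsf d_j]_M\le Ck_j\Theta,\qquad|e_j^n-e_0^n|\le k_j\Theta,\qquad\sum_j\pi_jk_j^2\le9.$$

Choose $m\le N$ such that $E:=\max_{n\le N}|e_0^n|=|e_0^m|$, and let $\mathcal S_j=\sum_{n\le m}|\delta e_j^n|^2$. We test (2.8) with $\pi_j(e_j^n+M\delta e_j^n)$ and sum over $j$ and $n\le m$. Lemmas 2.2 and 2.3 and (2.7) give
$$\sum_j\pi_j\Big(\frac14|e_j^m|^2+\frac M8\mathcal S_j\Big)\le C\Theta\sum_j\pi_jk_j\Big(E+k_j\Theta+\sqrt{M\mathcal S_j}\Big).$$
Young's inequality absorbs the terms with $\mathcal S_j$. Therefore
$$E^2\le2\sum_j\pi_j\big(|e_j^m|^2+k_j^2\Theta^2\big)\le C(\Theta E+\Theta^2),$$
and $E\le C\Theta$. ∎

Our first comparison sequence is the monolithic solution. The bounds in (2.9) below are classical [18, 21, 22], and (2.10) is a discrete form of a Besov regularity property in time (cf. [22]). We include the short proofs.

**Lemma 2.5.** *Let $(x_0,F)$ be a regular pair of size $\mathcal V$, with associated $w^0$, and let $x(t)$ solve (2.2). Define a comparison sequence by $y^0=x_0$ and $\delta y^n+\tau w^n=\tau F^n$ for $1\le n\le N$. Let $G^n=F^n$, extended as in Lemma 2.4. Put $z=\delta y$ and $D_i=\|z-z^{\cdot-i}\|_{\ell^2}$. Then*
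$$\|z\|_{\ell^\infty}\le\tau\mathcal V,\qquad\|\delta G\|_{\ell^1}\le2\mathcal V,\qquad\max_{0\le n\le N}|y^n-x(t_n)|\le3\tau\mathcal V,\tag{2.9}$$
$$\frac1k\sum_{i=1}^kD_i\le2\sqrt k\,\tau\mathcal V\qquad\text{for all }k\ge1.\tag{2.10}$$

*Proof.* We have $z+\tau w=\tau G$ on all of $\mathbb Z$, and $\sum_{n\le N}|\delta G^n|\le\mathcal V$. Monotonicity gives $\langle\delta w^n,z^n\rangle\ge0$, hence $|z^n|\le|z^{n-1}|+\tau|\delta G^n|$. This proves the first bound. The second follows from $|\delta G^{N+1}|=|z^N|/\tau$.

On $(t_{n-1},t_n)$, let $Y(t)=y^n-sz^n$ with $s=(t_n-t)/\tau$, and let $w(t)=F(t)-\partial_tx(t)$. By convexity,
$$\langle w^n,x-Y\rangle\le\Phi(x)-\Phi(y^n)+s\langle w^n,z^n\rangle,$$
$$\langle w(t),Y-x\rangle\le\Phi(Y)-\Phi(x)\le\Phi(y^n)-\Phi(x)-s\langle w^{n-1},z^n\rangle.$$
Adding these gives
$$\tfrac12\tfrac{d}{dt}|Y-x|^2\le s\langle\delta w^n,z^n\rangle+|F^n-F(t)|\,|Y-x|.$$
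The integral of $|F^n-F(t)|$ over $(0,T)$ is at most $\tau\mathcal V$, and
$$\tau\sum_{n\le N}\langle\delta w^n,z^n\rangle=\sum_{n\le N}\langle\tau\delta G^n-\delta z^n,z^n\rangle\le\tau^2\mathcal V^2.$$
Thus $E=\max|Y-x|$ satisfies $E^2\le\tau^2\mathcal V^2+2\tau\mathcal VE$, which gives the third bound.

Finally, convexity gives
$$\Big\langle w^n,\sum_{i=1}^kz^{n+i}\Big\rangle\le\Phi(y^{n+k})-\Phi(y^n)\le\sum_{i=1}^k\langle w^{n+i},z^{n+i}\rangle.$$
We substitute $\tau w=\tau G-z$ and sum over $n\in\mathbb Z$. Since $z$ has finite support,
$$\frac12\sum_{i=1}^kD_i^2=\sum_{i=1}^k\sum_n\langle z^{n+i}-z^n,z^{n+i}\rangle\le\tau\sum_{i=1}^k\sum_n\langle G^{n+i}-G^n,z^{n+i}\rangle\le k(k+1)\tau^2\mathcal V^2.$$
The Cauchy–Schwarz inequality yields (2.10). ∎

The second comparison sequence samples a smoother function. We write $\mathcal W(\tilde x)=\sup|\partial_t\tilde x|+\operatorname{Var}\partial_t\tilde x$.

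**Lemma 2.6.** *Let $\nu=0$ and let the data be regular. Let $\tilde x$ be Lipschitz, with $\mathcal W=\mathcal W(\tilde x)<\infty$ and $\partial_t\tilde x+\partial\Phi(\tilde x)\ni\tilde F$ almost everywhere. Then*
$$\max_{0\le n\le N}|x^n-\tilde x(t_n)|\le C\kappa^{3/2}\big(|x^0-\tilde x(0)|+\|\tilde F-F\|_{L^1}+\tau(\mathcal V+\mathcal W)\big).$$

*Proof.* By averaging, there is $s\in(0,\tau)$ such that the inclusion holds at all the points $s_n=t_n-s$, $1\le n\le N$, and $\tau\sum_n|(\tilde F-F)(s_n)|\le\|\tilde F-F\|_{L^1}$. Take
$$y^n=\tilde x(s_n),\qquad w^n=(\tilde F-\partial_t\tilde x)(s_n),\qquad G^n=F(s_n),\qquad(y^0,w^0)=(y^1,w^1).$$
Both $\|\delta y\|_{\ell^\infty}$ and $\sum_{n=1}^N|\delta y^n-\tau\partial_t\tilde x(s_n)|$ are at most $\tau\mathcal W$, and hence $\|\delta^2y\|_{\ell^1}\le4\tau\mathcal W$. Consequently,
$$\|\mathsf d_y\|_{\ell^1}\le9\kappa\tau\mathcal W+\|\tilde F-F\|_{L^1},\qquad\|\mathsf d_x\|_{\ell^1}\le3\sqrt\kappa\,\tau\mathcal V,$$
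$$\tau\|\delta G\|_{\ell^1}\le\tau\mathcal V+2\tau\mathcal W+2\|\tilde F-F\|_{L^1}.$$
We conclude by Lemma 2.4 with $M=36\kappa$, since $|y^n-\tilde x(t_n)|\le\tau\mathcal W$ for $0\le n\le N$. ∎

The main error estimates now follow.

**Theorem 1.** *Assume (H1)–(H3). Let $x$ solve (2.2), let $x^n$ be given by Algorithm 1, and let $E(\tau)=\max_{0\le n\le N}|x^n-x(t_n)|$. For regular data and every $N\ge1$, the following estimates hold with an absolute constant $C$.*

*(a) The corrected scheme, $\nu=1/(16\kappa)$, satisfies*
$$E(\tau)\le C\kappa^{3/2}\,\mathcal V\,\tau.$$

*(b) The explicit fixed-stress split, $\nu=0$, satisfies*
$$E(\tau)\le C\kappa^{3/2}\min\big\{\mathcal V\,T^{1/5}\tau^{4/5},\ (\mathcal V+\mathcal W(x))\,\tau\big\}.$$

*For data that are not regular, both schemes still satisfy $E(\tau)\to0$ as $\tau\to0$.*

*Proof.* Let $(\hat x_0,\hat F)$ be a regular pair of size $\hat{\mathcal V}$, with solution $\hat x$ and monolithic increments $z$. We apply Lemma 2.4 to the sequence of Lemma 2.5, for which $\mathsf d_y=R\mathcal H\delta z$. This gives
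$$\max_n|x^n-\hat x(t_n)|\le C\Big(\sqrt M\big(\kappa|x^0-\hat x_0|+\|F-\hat F\|_{L^1}+\|\mathsf d_f\|_{\ell^1}\big)+M\tau\hat{\mathcal V}+[\mathsf d_y]_M\Big).\tag{2.11}$$
By (2.10) with $k=1$, we have $\|\delta z\|_{\ell^2}\le2\tau\hat{\mathcal V}$, and so $\|\mathsf d_y\|_{\ell^2}\le8\kappa\tau\hat{\mathcal V}$. For regular data we take $(\hat x_0,\hat F)=(x_0,F)$, and (2.11) reduces to
$$E(\tau)\le C\big(M\tau\mathcal V+[\mathsf d_y]_M\big).$$

(a) Write $\mathsf d_y=\delta b$ with $b=R\mathcal Hz$. Then
$$\|b\|_{\ell^\infty}\le4\kappa\tau\hat{\mathcal V},\qquad\|b\|_{\ell^2}\le2\kappa\nu^{-1}\|\delta z\|_{\ell^2}\le64\kappa^2\tau\hat{\mathcal V}.$$
With $M=36\kappa$ we get $[\mathsf d_y]_M\le C\kappa^{3/2}\tau\hat{\mathcal V}$, which proves (a).

(b) For $k\ge1$, let $\bar z^n=\frac1k\sum_{i=1}^kz^{n-i}$, and decompose
$$\mathsf d_y=R\delta\bar z+\delta\big(R(z-\bar z)\big).$$
By Lemma 2.5, $\|z-\bar z\|_{\ell^\infty}\le2\tau\hat{\mathcal V}$ and $\|z-\bar z\|_{\ell^2}\le2\sqrt k\,\tau\hat{\mathcal V}$. Averaging $D_k\le D_i+D_{k-i}$ over $1\le i\le k$ gives $D_k\le4\sqrt k\,\tau\hat{\mathcal V}$. The sequence $\delta\bar z^n=(z^{n-1}-z^{n-k-1})/k$ has at most $2N$ nonzero terms, so $\|\delta\bar z\|_{\ell^1}\le4\sqrt{2N/k}\,\tau\hat{\mathcal V}$. Therefore
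$$[\mathsf d_y]_M\le C\kappa\tau\hat{\mathcal V}\Big(\sqrt M+\sqrt{N/k}+\sqrt{k/M}\Big).\tag{2.12}$$
The choice $M=36\kappa N^{1/5}$ and $k=\lceil N^{3/5}\rceil$ yields $E(\tau)\le C\kappa^{3/2}N^{1/5}\tau\mathcal V$, which is the first bound. The second is Lemma 2.6 with $\tilde x=x$.

For general data, we fix a regular pair, take $M=36\kappa$, and use $k=\lceil\sqrt N\rceil$ in (2.12). In both cases $[\mathsf d_y]_M\to0$. By (2.11) and (2.3),
$$\limsup_{\tau\to0}E(\tau)\le C\kappa^{3/2}\big(|x_0-\hat x_0|+\|F-\hat F\|_{L^1}\big).$$
The right-hand side can be made arbitrarily small by density. ∎

**Remark 2.7.** The permeability, the yield surface and the viscosity enter the bounds only through $\mathcal V$, $\mathcal W$ and the choice of $L$. Under an inf-sup condition, $\kappa$ can be chosen independently of $\beta$, so incompressible constituents are allowed. The energy norm controls the stress and the pressure in $L^2(\Omega)$. In elasticity and with kinematic hardening, strain increments are a fixed linear function of the increments of $\Sigma$, so it also controls the displacement in $H^1(\Omega)$. Unlike [10], we do not estimate the pressure gradient.

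## 3. Inf-sup Stable and P1-P1 Discretizations

We now assume Darcy's law, $\psi(q)=\frac12(K\nabla q,\nabla q)$, on the space $Q$ of $H^1$ functions vanishing on a part of the boundary of positive measure. Let $\mathbf V_h\times Q_h\subset\mathbf V\times Q$ be a finite element pair. As in [10], we consider two cases.

In the first, the pair satisfies (2.1) with $\eta>0$, and we set $(\cdot,\cdot)_Z=0$ and $\epsilon=0$.

In the second, both spaces are piecewise linear, and $(\cdot,\cdot)_Z=(\cdot,\cdot)_0-(\cdot,\cdot)$, where $(\cdot,\cdot)_0$ is the mass-lumped product. This is the stabilization of [19]. We assume the weak inf-sup condition and norm equivalence used in [10, 19]: for all $q\in Q_h$,
$$\sup_{v\in\mathbf V_h}\frac{(\operatorname{div}v,q)}{\|v\|_A}\ge\frac{\eta\|q\|-\epsilon h\|\nabla q\|}{\sqrt{\lambda+2\mu/d}},\qquad C_1\|q\|_Z^2\le h^2\|\nabla q\|^2\le C_2\|q\|_Z^2.$$

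### 3.1. Numerical Scheme

The fully discrete method is Algorithm 1 with $\mathbf V$, $P$ and $c$ replaced by $\mathbf V_h$, $Q_h$ and
$$c_h(p,q)=\beta^{-1}(p,q)+L(p,q)_Z.$$
The flow rule is imposed pointwise. For P1-P1 elements, Step 1 reads
$$\tfrac1\beta(\delta p_h^n,q)+L(\delta p_h^n,q)_0+\tau(K\nabla p_h^n,\nabla q)=(L\delta p_h^{n-1}-\delta\vartheta_h^{n-1}+\nu r_h^{n-1}+\tau g^n,q).$$
Only the action of $r_h^n$ on $Q_h$ is needed, so the correction requires one stored vector.

Let $X_h$, $|\cdot|_h$, $\Phi_h$ and $F_h$ be the corresponding objects of Section 2. For $(S,q)\in X_h$,
$$\eta\sqrt L\|q\|\le\sqrt\omega\|S\|_{\mathbb A}+\epsilon\sqrt{C_2L}\,\|q\|_Z\le(\omega+\epsilon^2C_2)^{1/2}|(S,q)|_h.$$
Thus (H3) holds, independently of $h$, with $\kappa=\max\{1,(\omega+\epsilon^2C_2)/\eta^2\}$.

### 3.2. Convergence Analysis

Let $\bar p_h$ be the elliptic projection of $p$ onto $Q_h$, and set $\rho_p=p-\bar p_h$. We define
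$$\tilde x=(\Sigma-\Sigma_f-\rho_pJ,\ \bar p_h)\in X_h,$$
$$\mathcal E_h=\int_0^T\Big(2\sqrt\kappa\inf_{v_h\in\mathbf V_h}\|\partial_tu-v_h\|_A+(\sqrt L+\beta^{-1/2})\|\partial_t\rho_p\|+\sqrt L\|\partial_t\bar p_h\|_Z\Big)\,dt.$$

**Theorem 2.** *Assume (H1), (H2) and regular data. Suppose that (1.1)–(1.3) has a solution $(u,\Sigma,p)\in W^{1,1}(0,T;\mathbf V\times L^2(\Omega;\mathbb S)\times Q)$, and start the scheme from $x_h^0=\tilde x(0)$. Then, for $0\le n\le N$,*
$$\|\Sigma(t_n)-\Sigma_h^n\|_{\mathbb A}+\sqrt{L/\kappa}\,\|p(t_n)-p_h^n\|\le C\kappa^{3/2}(\mathcal E_\tau+\mathcal E_h)+2\sqrt L\|\rho_p(t_n)\|.$$
*Here $\mathcal E_\tau=\mathcal V\tau$ for the corrected scheme, and $\mathcal E_\tau=\min\{\mathcal VT^{1/5}\tau^{4/5},(\mathcal V+\mathcal W(\tilde x))\tau\}$ for $\nu=0$.*

*Proof.* Let $\xi=(\varepsilon(\partial_tu),0)-\mathbb A\partial_t\Sigma$. By (1.2) and (H1), $\xi\in\partial\varphi(\Sigma)=\partial\varphi(\Sigma-\rho_pJ)$. Hence the functional $(S,q)\mapsto(\xi,S)+(K\nabla\bar p_h,\nabla q)$ is represented by some $\tilde w\in\partial\Phi_h(\tilde x)$. The same argument with $\xi_0$, together with $(K\nabla\bar p_h(0),\nabla q)=(\zeta_0,q)$, shows that the discrete data are regular with size at most $\mathcal V$.

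Set $\tilde F=\partial_t\tilde x+\tilde w$. By (1.3) and the definition of $X_h$, for every $v_h\in\mathbf V_h$,
$$\begin{aligned}\langle\tilde F-F_h,(S,q)\rangle_h={}&(\varepsilon(\partial_tu-v_h),\mathbf s-\alpha qI)-(\partial_t\rho_p,\mathbb AJ\cdot S)\\&-\beta^{-1}(\partial_t\rho_p,q)+L(\partial_t\bar p_h,q)_Z.\end{aligned}$$
The Cauchy–Schwarz inequality and (H3) give $\|\tilde F-F_h\|_{L^1}\le\mathcal E_h$. By (2.3), the semidiscrete solution is within $\mathcal E_h$ of $\tilde x$. Theorem 1 and Lemma 2.6, applied in $X_h$, now give
$$|x_h^n-\tilde x(t_n)|_h\le C\kappa^{3/2}(\mathcal E_\tau+\mathcal E_h).$$
The triangle inequality and (H3) complete the proof. ∎

**Remark 3.1.** If $u$ and $p$ belong to $W^{1,1}(0,T;H^2)$, the corrected P1-P1 scheme has error $O(\tau+h)$. No second time derivative is required. By (2.11) and Lemma 2.6, another starting value adds $C\kappa^{3/2}|x_h^0-\tilde x(0)|_h$ to the first-order bounds. For P1 displacements one may thus start from a piecewise constant stress, which then remains piecewise constant.

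## 4. An Example with Order Reduction

In this section we show that the exponent $4/5$ cannot be improved, even for rate-independent plasticity with linear kinematic hardening and Darcy's law.

### 4.1. A Sealed Homogeneous Sample

Let $\Omega$ be the unit cube in $\mathbb R^3$, with no-flow and traction conditions on the whole boundary. Displacements are taken modulo rigid motions. We choose $\alpha=1$, $1/\beta=0$, $g=0$ and $p_0=0$, and let $\mathbb C$ and $\mathbb H$ be the identity on symmetric tensors. The conductivity is arbitrary.

Let $\varphi$ be the indicator function of $\{\chi-\sigma\in\mathcal K\}$, where $\mathcal K$ is closed and convex. Then $J=(I,I)$, and we take $L=\mathbb AJ\cdot J=6$. The tractions are those of a spatially constant, trace-free stress $\sigma_f(t)$ with $\sigma_f(0)=0$. Hypotheses (H1)–(H3) hold.

For constant initial data, the exact and numerical stresses and pressures are constant in space. With $z=\chi-\sigma$, we have
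$$\sigma=\sigma_f+pI,\qquad\chi=z+\sigma_f+pI,\qquad\mathbb AJ\cdot\Sigma=6p+\operatorname{tr}z.$$
The mass balance is $6\partial_tp=-\operatorname{tr}\partial_tz$, while Step 1 with $\nu=0$ gives $6\delta p^n=-\operatorname{tr}\delta z^{n-1}$. The flow rule states that $-\partial_t\chi$, respectively $-\delta\chi^n$, lies in the normal cone of $\mathcal K$.

We give the symmetric tensors the inner product $\langle z,z'\rangle=z:z'-\frac16\operatorname{tr}z\operatorname{tr}z'$. Let $\Pi z=\frac13(\operatorname{tr}z)I$, and let $\Phi$ now denote the indicator function of $\mathcal K$. Eliminating the pressure gives, with $F=-\partial_t\sigma_f$,
$$\partial_tz+\partial\Phi(z)\ni F,\qquad\delta z^n+\Pi\delta^2z^n+\tau\partial\Phi(z^n)\ni\tau F^n.\tag{4.1}$$
Minimizing the energy norm of the error over the pressure error shows that $E(\tau)\ge\max_n|z^n-z(t_n)|$.

The orthogonal projection $\Pi$ satisfies (2.6) with $\kappa=1$, so Lemma 2.4 applies to (4.1). We choose an orthonormal basis $\mathbf e_0,\dots,\mathbf e_5$ such that $I$ is parallel to $\mathbf e_1+\mathbf e_2$. We write $z=(z_0,z_1,\hat z,z_4,z_5)$, with $\hat z=(z_2,z_3)$. Then $\Pi\mathbf e_1=\frac12(\mathbf e_1+\mathbf e_2)$, and $\mathbf e_0$ and $\mathbf e_4$ are trace-free.

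### 4.2. The Lower Bound

We construct a yield surface with an edge along which $z_1$ oscillates. The splitting term transfers this oscillation to $\hat z$. There the free direction of the edge rotates at the same frequency, so that the error accumulates.

**Theorem 3.** *Let $\varsigma(\tau)>0$ tend to zero as $\tau\to0$, arbitrarily slowly. There are a fixed closed convex set $\mathcal K$ and fixed regular data on $[0,1]$, with $\partial_t\sigma_f$ Lipschitz, for which the explicit fixed-stress split satisfies*
$$E(\tau_k)\ge\varsigma(\tau_k)\,\tau_k^{4/5}$$
*along a sequence $\tau_k\to0$.*

*Proof.* **The elastic domain.** For $k\ge1$, let $I_k=(1-2^{1-k},1-2^{-k})$, with midpoint $s_k$. Fix nonnegative $\theta_k\in C_c^\infty(I_k)$, nondecreasing up to $s_k$, with $\theta_k(s_k)>0$ and $|\theta_k^{(i)}|\le\frac12$ for $0\le i\le3$. For scales $\ell_k\in(0,\frac12]$ to be chosen later, set
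$$\gamma_k(t)=\theta_k(t)^2\ell_k^{3/2}\cos\frac t{\ell_k},\qquad\mathbf t_k(t)=\Big(\cos\frac t{\ell_k},\sin\frac t{\ell_k}\Big),\qquad\mathbf n_k(t)=\Big(-\sin\frac t{\ell_k},\cos\frac t{\ell_k}\Big),$$
$$U_k(z)=\theta_k(z_0)\Big[\ell_k^{1/2}|z_1-\gamma_k(z_0)|+\ell_k\max\big\{|\mathbf n_k(z_0)\cdot\hat z|,\ 2|\hat z|-\ell_k\big\}\Big].$$
Note that $|\gamma_k^{(i)}|\le C\ell_k^{3/2-i}$ for $i\le3$.

On the convex set $B=\{|z_1|\le1,\ |\hat z|\le1\}$, the following functions have Hessians bounded by an absolute constant:

- $\theta_k\ell_k^{1/2}(z_1-\gamma_k)$, everywhere;
- $\theta_k\ell_k\,\mathbf n_k\cdot\hat z$, where $|\hat z|<2\ell_k$;
- $\theta_k\ell_k(2|\hat z|-\ell_k)$, where $|\hat z|>\ell_k/4$.

In the maximum defining $U_k$, the first entry is active only for $|\hat z|\le\ell_k$, and the second only for $|\hat z|\ge\ell_k/2$. Thus $U_k$ is locally a maximum of functions with uniformly bounded Hessians. The $U_k$ have disjoint supports. Hence there is an absolute constant $\Lambda$ such that the partial sums of
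$$W(z)=\frac\Lambda2\big(z_0^2+z_1^2+|\hat z|^2\big)+\sum_kU_k(z)$$
are convex on $B$. Their increasing limit $W$ is convex and lower semicontinuous there. We set $\mathcal K=\{z\in B:W(z)\le1+z_4\}$, and require $\ell_k\le1/(2+\Lambda)$.

Let $\gamma=\sum_k\gamma_k$. For $t\in\overline{I_k}$ and $0\le a<\ell_k/2$, the point
$$Z=\Big(t,\ \gamma,\ a\mathbf t_k,\ \tfrac\Lambda2(t^2+\gamma^2+a^2)-1,\ 0\Big)\tag{4.2}$$
satisfies $W(Z)=1+Z_4$. Replace the first absolute value and the maximum in $U_k$ by multiples of $z_1-\gamma_k$ and of $\mathbf n_k\cdot\hat z$, with factors in $[-1,1]$, and drop the other $U_i$. This gives a smooth minorant of $W$ that touches it at $Z$. Its gradient at $Z$ is a subgradient of $W$, so
$$w=\big(\Lambda t-m_1\gamma'-m_2a/\ell_k,\ \ \Lambda\gamma+m_1,\ \ \Lambda a\mathbf t_k+m_2\mathbf n_k,\ -1,\ 0\big)\in\partial\Phi(Z)\tag{4.3}$$
whenever $|m_1|\le\theta_k\ell_k^{1/2}$ and $|m_2|\le\theta_k\ell_k$. We always take $m_1=-\gamma'-\Lambda\gamma$. This is admissible because $|m_1|\le\theta_k\ell_k^{1/2}(\frac12+\ell_k+\frac12\Lambda\ell_k)$.

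**The exact solution.** Let $z(t)$ be the curve (4.2) with $a=0$. By (4.3) with $m_2=0$, it solves (4.1) for
$$F=\big(1+\Lambda t+\gamma'(\gamma'+\Lambda\gamma)\big)\mathbf e_0+\big(\Lambda(t+\gamma\gamma')-1\big)\mathbf e_4.$$
This function is trace-free and has an absolute Lipschitz constant. The load $\sigma_f=-\int_0^tF$ and the initial state $\Sigma_0=(0,z(0))$ are regular data, with $\xi_0=0$ and $\zeta_0=0$.

**The numerical solution.** Fix $k$, write $\ell=\ell_k$, and let $\tau=\tau_k=\ell^{5/2}$. We choose $\ell$ so that $\tau$ is a power of $2$ not exceeding $2^{-k-1}$; then $s_k$ is a grid point. Below, $C_k$ denotes constants that depend only on $\ell_1,\dots,\ell_{k-1}$.

On $[0,s_k]$, let $Z(t)$ and $w(t)$ be given by (4.2)–(4.3) with
$$a(t)=\frac{\ell^2}2\int_0^te^{-\Lambda(t-s)}\theta_k(s)^2\cos^2\frac s\ell\,ds,\qquad m_2=-\frac a\ell-\frac12\theta_k^2\ell^2\sin\frac t\ell\cos\frac t\ell.$$
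Both functions vanish before $I_k$. Since $\theta_k$ is nondecreasing on $[0,s_k]$, we have $0\le a\le\frac12\theta_k^2\ell^2$ and $|m_2|\le\theta_k\ell$, as required.

Moreover, $|a'|\le C\ell^2$ and $|a''|\le C\ell$. Thus $|Z'|\le C$, and the second derivative of $Z-\gamma_k\mathbf e_1$ is bounded by $C_k$. We also have $\tau|\gamma_k'''|\le C$. For $2\tau\le t_n\le s_k$, Taylor expansion at $t_n$ therefore gives
$$\begin{aligned}\frac{\delta Z(t_n)+\Pi\delta^2Z(t_n)}\tau&=Z'-\frac\tau2\gamma_k''\mathbf e_1+\tau\gamma_k''\Pi\mathbf e_1+O(C_k\tau)\\&=Z'-\frac12\theta_k^2\ell^2\cos\frac{t_n}\ell\ \mathbf e_2+O(C_k\tau).\end{aligned}$$

We add $w(t_n)-F^n$ and examine the components, up to $O(C_k\tau)$. The $z_1$ component vanishes by the choice of $m_1$. In the $\hat z$ plane, $\mathbf e_2=\cos(t/\ell)\,\mathbf t_k-\sin(t/\ell)\,\mathbf n_k$, so the $\hat z$ component is
$$\Big(a'+\Lambda a-\frac12\theta_k^2\ell^2\cos^2\frac t\ell\Big)\mathbf t_k+\Big(\frac a\ell+\frac12\theta_k^2\ell^2\sin\frac t\ell\cos\frac t\ell+m_2\Big)\mathbf n_k=0.$$
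The $z_4$ component is $\Lambda aa'=O(\ell^4)=O(\tau)$. The $z_0$ component is $-m_2a/\ell$, whose modulus is at most $a$.

We now apply Lemma 2.4 on $[0,s_k]$, with $M=36$, $y^n=Z(t_n)$, $w^n=w(t_n)$ and $G^n=F^n$. We have $\|\delta G\|_{\ell^1}\le C$ and $\|\delta y\|_{\ell^\infty}\le C\tau$. The defects at the two end indices are $O(\tau)$. Since $e^{\Lambda t}a(t)$ is nondecreasing and vanishes before $I_k$,
$$\|\mathsf d_y\|_{\ell^1}\le C_k\tau+\tau\sum_na(t_n)\le C_k\tau+2^{-k}e^\Lambda a(s_k).$$
So the numerical solution at time $s_k$ is within $C_k\tau+C2^{-k}a(s_k)$ of $Z(s_k)$. On the other hand, $|Z(s_k)-z(s_k)|\ge a(s_k)$. For all $k$ larger than an absolute constant, it follows that
$$E(\tau_k)\ge\tfrac12a(s_k)-C_k\tau_k.$$

By the Riemann–Lebesgue lemma, $a(s_k)/\ell^2$ tends to a number $c_k>0$ as $\ell\to0$, and $c_k$ depends only on $k$. Recall that $\ell^2=\tau_k^{4/5}$. We can therefore choose $\ell_1,\ell_2,\dots$ successively, so small that $\varsigma(\tau_k)\le c_k/4$ and $\frac12a(s_k)-C_k\tau_k\ge\frac14c_k\tau_k^{4/5}$. This completes the proof. ∎

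**Remark 4.1.** With $\varsigma(\tau)=1/|\log\tau|$, we obtain a single problem on which the explicit fixed-stress split has no order larger than $4/5$. On the same problem, the monolithic method and the corrected scheme have order one, by Lemma 2.5 and Theorem 1. The yield surface is built for this purpose, and we do not claim that the loss of order occurs for the usual engineering criteria.

## 5. Conclusions

We have determined the worst-case convergence rate of the explicit fixed-stress split for Biot's model with convex inelastic laws. The scheme converges for all admissible data, and for regular data its sharp order is $4/5$. The first-order behaviour known in the linear case persists when the time derivative of the solution has bounded variation. Feeding back the mass defect gives a non-iterative scheme with the same first-order guarantee as the monolithic method, up to a factor $C\kappa^{3/2}$. These estimates also hold for inf-sup stable and stabilized P1-P1 finite elements.

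The analysis relies on uniform time steps, associated flow rules and hypotheses (H1)–(H3). In particular, it does not cover dilatant perfect plasticity, or general time-dependent loads for plastic laws without kinematic hardening.
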